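# Wall-crossing of tilting modules for reduced enveloping algebras: a proof by one trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westaway determined how wall-crossing functors act on tilting modules for a reduced enveloping algebra in standard Levi form, and on certain bases of Hom-spaces. We give short proofs of both theorems under the same hypotheses. The main step is a trace computation with Weyl's dimension formula. It shows that a simple module which survives translation onto a wall occurs at least twice in its own wall-crossing.

## 1. Introduction

### Setting

Let $G$ be a connected reductive group over an algebraically closed field $K$ of characteristic $p>0$, with Lie algebra $\mathfrak g$. As in [W], we assume that the derived group is simply connected, that $p$ is good, and that $\mathfrak g$ has a non-degenerate $G$-invariant form. We also assume $p\ge h$, that is, $\langle\rho,\alpha^\vee\rangle<p$ for all roots $\alpha$.

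Fix a maximal torus and a Borel subgroup, giving $\mathfrak h\subset\mathfrak b$ and $\mathfrak g=\mathfrak n^-\oplus\mathfrak b$. Write $X$ for the character group, $R\supset R^+$ for the roots and positive roots, and $W$ for the Weyl group. The group $W_p=W\ltimes p\mathbb ZR$ acts on $X$ by the dot action.

Fix a set $I$ of simple roots, with Levi and parabolic subalgebras $\mathfrak g_I\subset\mathfrak p$, and put $W_{I,p}=W_I\ltimes p\mathbb ZI$. Let $\chi\in\mathfrak g^*$ have standard Levi form: $\chi(\mathfrak b)=0$, and for $\alpha\in R^+$ we have $\chi(\mathfrak g_{-\alpha})\neq0$ exactly when $\alpha\in I$.

Jantzen's category $\mathcal C$ consists of the finite-dimensional $X/\mathbb ZI$-graded $U_\chi(\mathfrak g)$-modules on which $\mathfrak h$ acts diagonalisably, the weights in degree $\xi+\mathbb ZI$ being differentials of elements of $\xi+\mathbb ZI$. The set
$$\Lambda=\{\xi\in X: 0\le\langle\xi+\rho,\alpha^\vee\rangle\le p\text{ for all }\alpha\in R^+\cap\mathbb ZI\}$$
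represents the $W_{I,p}$-orbits on $X$. We use the strong linkage order $\preceq$ on $X$. It is generated by $s_{\alpha,np}\cdot\xi\preceq\xi$ for $\alpha\in R^+$ and $\langle\xi+\rho,\alpha^\vee\rangle\ge np$.

The following modules lie in $\mathcal C$.

* $Z(\xi)=U_\chi(\mathfrak g)\otimes_{U_\chi(\mathfrak b)}K_\xi$ is the baby Verma module. It has a simple head $L(\xi)$.
* $\Delta(\xi)=U_\chi(\mathfrak g)\otimes_{U_\chi(\mathfrak p)}Q_I(\xi)$ is the standard module. In the analogous category for $\mathfrak g_I$, the simple objects are the baby Verma modules, and $Q_I(\xi)$ is the projective cover of the one of weight $\xi$.
* $\nabla(\xi)=\mathbb D\Delta(\xi)$ is the costandard module. Here $\mathbb D$ is Jantzen's duality, which fixes each simple module [J1, 11.16].
* $T(\xi)$, for $\xi\in\Lambda$, is the indecomposable tilting module that has a $\Delta$-flag beginning with an inclusion $\iota_\xi:\Delta(\xi)\hookrightarrow T(\xi)$. *Tilting* means having both a $\Delta$-flag and a $\nabla$-flag; see [BS].

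Fix $\lambda\in X$ in the open fundamental alcove and a reflection $s$ in one of its walls. Fix $\mu\in X$ on that wall, with stabiliser $\{1,s\}$. For $\nu=\lambda,\mu$, the modules whose composition factors have labels in $W_p\cdot\nu$ form a direct summand $\mathcal C_\nu$ of $\mathcal C$, with projection $\mathrm{pr}_\nu$. Let $E$ be the simple $G$-module with extreme weight $\mu-\lambda$. The translation functors
$$F=\mathrm{pr}_\mu(E\otimes-):\mathcal C_\lambda\to\mathcal C_\mu,\qquad F'=\mathrm{pr}_\lambda(E^*\otimes-):\mathcal C_\mu\to\mathcal C_\lambda$$
are exact and biadjoint [J1, 11.19–11.20]. So the wall-crossing functor $\Theta=F'F$ is exact and self-adjoint. In particular it preserves injectives.

Put $W^I=\{x\in W_p:x\cdot\lambda\in\Lambda\}$. For $x\in W^I$ we abbreviate $T(x)=T(x\cdot\lambda)$, and similarly $Z(x)$, $\Delta(x)$ and $\iota_x$. Put
$$d(x)=\sum_{\alpha\in R^+}\big\lfloor\langle x\cdot\lambda+\rho,\alpha^\vee\rangle/p\big\rfloor .$$

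Call $(w,v)$ an *$s$-pair* if $w\in W^I$ and one of the following holds:

1. $wsw^{-1}\notin W_{I,p}$, $\;ws\cdot\lambda<w\cdot\lambda$ and $v=ws$;
2. $wsw^{-1}\in W_{I,p}$ and $v=w$.

The alcoves of $x\cdot\lambda$ and $xs\cdot\lambda$ are separated only by the hyperplane of $xsx^{-1}$. If $x\in W^I$ and $xsx^{-1}\notin W_{I,p}$, this hyperplane does not bound $\Lambda$, so $xs\in W^I$. Hence both members of an $s$-pair lie in $W^I$, and every element of $W^I$ belongs to an $s$-pair. In type 1 we have $d(v)=d(w)-1$.

### Results

**Theorem A.** *Let $(w,v)$ be an $s$-pair.*

*(a) In both types, $\Theta T(w)\cong T(w)\oplus T(w)$.*

*(b) In type 1, $\Theta T(ws)\cong T(w)\oplus T'$, where $T'$ is a direct sum of modules $T(u)$ with $u\in W^I$ and $d(u)<d(w)$.*

**Theorem B.** *Let $(w,v)$ be an $s$-pair and $x\in\{w,v\}$. There are morphisms*
$$\Phi:T(x)\to\Theta T(w),\qquad \Psi:T(x)\to\Theta T(v)$$
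*with the following property. Let $M\in\mathcal C_\lambda$. Let $f_j:T(w)\to M$ and $g_l:T(v)\to M$ be such that the $f_j\iota_w$ form a basis of $\operatorname{Hom}(\Delta(w),M)$ and the $g_l\iota_v$ form a basis of $\operatorname{Hom}(\Delta(v),M)$. Then the maps*
$$\Theta(f_j)\,\Phi\,\iota_x\quad\text{and}\quad\Theta(g_l)\,\Psi\,\iota_x$$
*together form a basis of $\operatorname{Hom}(\Delta(x),\Theta M)$.*

### Previous work and what is new

These results are due to Westaway. For $\lambda=0$, Theorem A is [W, Theorem 1.1], and Theorem B in type 1 with $x=w$ gives [W, Theorem 1.2]. The other cases of Theorem B give its two companions in [W, §5.4]. Our Theorem B is slightly sharper. It uses two morphisms, independent of $M$, in place of two families, and it does not assume that $M$ has a $\nabla$-flag.

The proofs in [W] are the only ones I know in this generality. There, Theorem A is obtained by adapting the argument for algebraic groups in [J3, II.E.11]. The proof has three main ingredients:

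* a five-step analysis of tilting modules on and off the wall;
* a non-zero map between standard modules, obtained from Jantzen's theorem on which simple modules are killed by translation [J2, 4.9];
* a comparison of the linkage orders on regular and singular weights.

The classical treatment of injective $G_1T$-modules, which is the case $\chi=0$, also rests on the translation of simple modules [J3, II.11]. Theorem B is obtained in [W, §5] by extending the canonical flags and sections of Riche and Williamson [RW], using basis theorems from [BS].

The proofs below are the new contribution, and they use none of these tools. Theorem A(a) follows, in both types at once, from one trace computation and a dimension count. Part (b) is the usual triangularity argument, carried out entirely in $\mathcal C_\lambda$. Theorem B follows from one short exact sequence.

The idea of taking partial traces of central elements comes from Kostant [K] and Bernstein [B], in characteristic zero. The use of dimensions modulo $p$ is familiar from the theory of negligible modules.

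## 2. Background

Besides the definitions above, we quote four standard facts.

**(F1) Linkage** [J1, 11.9, 11.11], [J2, 2.8, 4.5], [J3, II.6.6]. The modules $Z(\xi)$, $L(\xi)$ and $\Delta(\xi)$ depend only on $W_{I,p}\cdot\xi$. The $L(\xi)$ with $\xi\in\Lambda$ are the distinct simple objects. For $\xi\in\Lambda$, the composition factors of $Z(\xi)$ are $L(\xi)$, once, and modules $L(\zeta)$ with $\zeta\in\Lambda$ and $\zeta\prec\xi$. If $y\cdot\lambda\prec x\cdot\lambda$, then $d(y)<d(x)$.

**(F2) Reciprocity** [J1, 11.18], [J2, 2.7]. The module $\Delta(\xi)$ is filtered by $|W_I\cdot(\xi+pX)|$ copies of $Z(\xi)$, the orbit being taken in $X/pX$. The category $\mathcal C$ has enough projectives and injectives, and these coincide. The projective cover of $L(\xi)$ has a $\Delta$-flag in which $\Delta(\zeta)$ occurs $[Z(\zeta):L(\xi)]$ times.

**(F3) Central characters** [J1, 9.4, 11.2]. The central subalgebra $\mathcal Z=U(\mathfrak g)^G$ acts by a character $\mathrm{cen}_\xi$ on $Z(\xi)$, and also on the Weyl module $V(\xi)$ when $\xi$ is dominant. We have $\mathrm{cen}_\zeta=\mathrm{cen}_\xi$ if and only if $\zeta\in W\cdot\xi+pX$. Moreover $pX\cap\mathbb ZR=p\mathbb ZR$.

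**(F4) Translation of baby Verma modules** [J2, 4.7]. For $x\in W_p$, the module $\Theta Z(x\cdot\lambda)$ has a filtration with the two factors $Z(x\cdot\lambda)$ and $Z(xs\cdot\lambda)$.

All baby Verma modules have dimension $p^{|R^+|}$. So (F2) and (F4) give
$$\dim\Theta M=2\dim M\quad\text{if }M\in\mathcal C_\lambda\text{ has a }\Delta\text{-flag}.\tag{1}$$

Let $\xi\in\Lambda$. By (F1) and (F2), $\Delta(\xi)$ is a quotient of the projective cover of $L(\xi)$, so it has head $L(\xi)$. The kernel is filtered by modules $\Delta(\kappa)$ with $\kappa\in\Lambda$ and $\kappa\succ\xi$. Hence
$$\operatorname{Ext}^1(\Delta(\xi),N)\ne0\ \Longrightarrow\ [N:L(\kappa)]\neq0\text{ for some }\kappa\in\Lambda\text{ with }\kappa\succ\xi.\tag{2}$$

The next two lemmas are known. We prove them so that nothing depends on [W].

**Lemma 1.** *The $T(\xi)$, for $\xi\in\Lambda$, are exactly the indecomposable injectives of $\mathcal C$. The quotient $T(\xi)/\Delta(\xi)$ is filtered by modules $\Delta(\zeta)$ with $\zeta\in\Lambda$ and $\zeta\prec\xi$.*

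This is quoted in [W] from [L] and from unpublished work of Goodwin and Westaway; see also [BT]. A proof is in the appendix.

**Lemma 2.** *For an $s$-pair $(w,v)$ and $x\in\{w,v\}$ there is an exact sequence*
$$0\to\Delta(w)\xrightarrow{\,a\,}\Theta\Delta(x)\xrightarrow{\,b\,}\Delta(v)\to0 .$$

*Proof.* Filter $E$ by graded $\mathfrak p$-submodules so that the nilradical of $\mathfrak p$ kills each factor $E_k$. By the tensor identity, $E\otimes\Delta(\xi)$ is filtered by the modules induced from $E_k\otimes Q_I(\xi)$. Each $E_k\otimes Q_I(\xi)$ is projective, so it is a direct sum of modules $Q_I(\zeta)$. Thus $E\otimes-$ preserves $\Delta$-flags, and likewise $E^*\otimes-$ does. The projections $\mathrm{pr}_\nu$ keep or kill each $\Delta(\zeta)$. So $\Theta\Delta(x)$ has a $\Delta$-flag.

Let $y\in W^I$. The weight $y\cdot\lambda$ has trivial stabiliser in $W_p$. Since $pX\cap\mathbb ZR=p\mathbb ZR$, its class in $X/pX$ has trivial stabiliser in $W$. Thus $[\Delta(y)]=|W_I|\,[Z(y)]$ in the Grothendieck group, and (F4) gives
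$$[\Theta\Delta(x)]=[\Delta(w)]+[\Delta(v)].$$
The classes $[\Delta(y)]$ are linearly independent by (F1). So the flag has exactly the factors $\Delta(w)$ and $\Delta(v)$. By (2), $\operatorname{Ext}^1(\Delta(w),\Delta(v))=0$, so we may take $\Delta(w)$ to be the submodule. ∎

## 3. The trace computation

**Proposition 3.** *If $S\in\mathcal C_\lambda$ is simple and $FS\neq0$, then $[\Theta S:S]\ge2$.*

*Proof.* For a finite-dimensional $\mathfrak g$-module $N$, let $N^\mu$ be its generalised $\mathrm{cen}_\mu$-eigenspace under $\mathcal Z$. Put $V=V(\lambda)$. The image of $\mathcal Z$ in $\operatorname{End}_K(E\otimes(S\oplus V))$ is a finite-dimensional commutative algebra, so it contains the projections onto its generalised eigenspaces. Choose $z\in\mathcal Z$ which acts as the projection $N\to N^\mu$ on both $N=E\otimes S$ and $N=E\otimes V$.

By the grading, every composition factor $L(\zeta)$ of $E\otimes S$ has $\zeta\in\mu+\mathbb ZR$. For such $\zeta$, (F3) says that $\mathrm{cen}_\zeta=\mathrm{cen}_\mu$ if and only if $\zeta\in W_p\cdot\mu$. Hence $(E\otimes S)^\mu=FS$.

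Let $(e_i)$ be a weight basis of $E$, with dual basis $(e_i^*)$. Consider the morphisms
$$S\xrightarrow{\ \eta\ }E^*\otimes FS\xrightarrow{\ \varepsilon\ }S$$
in $\mathcal C$, where $\eta(m)=\sum_i e_i^*\otimes z(e_i\otimes m)$ and $\varepsilon$ is the restriction of $f\otimes e\otimes m\mapsto f(e)m$. Both are non-zero because $FS\ne0$. So $\eta$ is injective and $\varepsilon$ is surjective. Since $[\Theta S:S]=[E^*\otimes FS:S]$, it suffices to prove that $\varepsilon\eta=0$.

Write the coproduct of $z$ as $\sum z'\otimes z''$, and put
$$c=\sum\operatorname{tr}_E(z')\,z''\in U(\mathfrak g).$$
The coproduct is $G$-equivariant and $\operatorname{tr}_E$ is $G$-invariant, so $c\in\mathcal Z$. For $m\in S$ we have
$$\varepsilon\eta(m)=cm=\mathrm{cen}_\lambda(c)\,m .$$
The element $c$ acts on $V$ by the same scalar. Taking traces there gives
$$\mathrm{cen}_\lambda(c)\dim V=\operatorname{tr}_V(c)=\operatorname{tr}_{E\otimes V}(z)=\dim(E\otimes V)^\mu\quad\text{in }K.\tag{3}$$

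Now use Weyl's formula
$$\dim V(\nu)=\prod_{\alpha\in R^+}\frac{\langle\nu+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.$$
The denominators are prime to $p$, because $p\ge h$. For $\nu=\lambda$ so are the numerators. Hence $p\nmid\dim V$.

If $\nu\in W\cdot\mu+pX$, then $p$ divides one of the numerators, because $\mu$ lies on a wall. For every other dominant $\nu$ we have $V(\nu)^\mu=0$. So $p$ divides $\dim N^\mu$ for every Weyl module $N$. Weyl modules span the Grothendieck group of finite-dimensional $G$-modules, and $N\mapsto\dim N^\mu$ is additive. Therefore $p$ divides $\dim(E\otimes V)^\mu$.

By (3), $\mathrm{cen}_\lambda(c)=0$, so $\varepsilon\eta=0$. ∎

## 4. Proof of Theorem A

**(a)** By Lemma 1, $T(w)$ is the injective hull of its simple socle $S$. By Lemma 2,
$$S\subset\Delta(w)\hookrightarrow F'F\Delta(w).$$
By adjunction $\operatorname{Hom}(FS,F\Delta(w))\neq0$, so $FS\ne0$. Self-adjointness of $\Theta$ and Proposition 3 now give
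$$\dim\operatorname{Hom}(S,\Theta T(w))=\dim\operatorname{Hom}(\Theta S,T(w))=[\Theta S:S]\ge2 .$$
Thus the injective module $\Theta T(w)$ contains $S\oplus S$, and therefore contains $T(w)\oplus T(w)$. By (1), the two modules have the same dimension, so they are equal.

**(b)** By Lemma 1 and (F1), a $\Delta$-flag of $T(ws)$ consists of $\Delta(ws)$, once, and modules $\Delta(y)$ with $d(y)\le d(w)-2$. Apply Lemma 2 to each factor. Within an $s$-pair, $d$ changes by at most one. So $\Theta T(ws)$ has a $\Delta$-flag consisting of $\Delta(w)$, once, and modules $\Delta(y)$ with $d(y)<d(w)$. These multiplicities do not depend on the flag, since the $[\Delta(y)]$ are linearly independent.

Being injective, $\Theta T(ws)$ is a direct sum of modules $T(u)$ with $u\in W^I$. Each summand $T(u)$ contributes a factor $\Delta(u)$, so either $u=w$ or $d(u)<d(w)$. Summands of the second kind have no factor $\Delta(w)$. Hence $T(w)$ occurs exactly once. ∎

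## 5. Proof of Theorem B

Take $a$ and $b$ from Lemma 2. Since $T(w)$ is injective, there is $\varphi:\Theta\Delta(x)\to T(w)$ with $\varphi a=\iota_w$. Put $\psi=\iota_v b:\Theta\Delta(x)\to T(v)$.

Write $\theta\mapsto\theta^\flat$ for the adjunction isomorphism
$$\operatorname{Hom}(\Theta\Delta(x),N)\cong\operatorname{Hom}(\Delta(x),\Theta N).$$
Since $\Theta T(w)$ and $\Theta T(v)$ are injective, we can choose $\Phi$ and $\Psi$ with $\Phi\iota_x=\varphi^\flat$ and $\Psi\iota_x=\psi^\flat$.

Given $M$, $f_j$ and $g_l$, consider the exact sequence
$$0\to\operatorname{Hom}(\Delta(v),M)\xrightarrow{\,b^*\,}\operatorname{Hom}(\Theta\Delta(x),M)\xrightarrow{\,a^*\,}\operatorname{Hom}(\Delta(w),M).$$
The maps $g_l\psi=b^*(g_l\iota_v)$ form a basis of $\ker a^*$. The maps $f_j\varphi$ are sent by $a^*$ to the basis $(f_j\iota_w)$ of the last term. So the $f_j\varphi$ and $g_l\psi$ together form a basis of the middle term. Their adjoints therefore form a basis of $\operatorname{Hom}(\Delta(x),\Theta M)$. By naturality, these adjoints are
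$$(f_j\varphi)^\flat=\Theta(f_j)\,\Phi\,\iota_x,\qquad(g_l\psi)^\flat=\Theta(g_l)\,\Psi\,\iota_x .\qquad∎$$

## Appendix. Proof of Lemma 1

All labels in this appendix lie in $\Lambda$. The argument also proves that $T(\xi)$ exists and is unique.

*Each indecomposable injective $J$ has a highest label.* By (F2), $J$ has a $\Delta$-flag. By (2), the factors with maximal labels can be moved to the bottom of the flag, where they form a direct sum. Since $J$ has simple socle, there is just one such factor, say $\Delta(\zeta)$. All other labels are then $\prec\zeta$. Since $Z(\zeta)\subset\Delta(\zeta)\subset J$, the module $J$ is the injective hull of $Z(\zeta)$.

*Each $\xi$ occurs as a highest label.* The algebra $U_\chi(\mathfrak n^-)$ is Frobenius [FP, §1], and its only simple module is the character $\chi|_{\mathfrak n^-}$ [J1, §§3, 10]. So its socle is a line. This line is homogeneous, being the common kernel of the homogeneous operators $y-\chi(y)$ for root vectors $y\in\mathfrak n^-$.

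Now $Z(\xi)$ is free of rank one over $U_\chi(\mathfrak n^-)$, so every non-zero submodule contains the corresponding line. Thus $\operatorname{soc}Z(\xi)$ is simple. Moreover, it determines $\xi+\mathbb ZI$ through the degree of its $\mathfrak n^-$-socle.

The injective hull $J(\xi)$ of $Z(\xi)$ is therefore indecomposable. Let $\zeta$ be its highest label. Then $\xi\preceq\zeta$, because $L(\xi)$ is a composition factor. Also $\zeta-\xi\in\mathbb ZI$, because $Z(\xi)$ and $Z(\zeta)$ have the same socle. Each step of a strict linkage chain from $\zeta$ down to $\xi$ subtracts a positive multiple of a positive root, so all these roots lie in $\mathbb ZI$. Hence $\xi\in W_{I,p}\cdot\zeta$, and so $\xi=\zeta$.

*$J(\xi)$ is the tilting module $T(\xi)$.* The module $\mathbb D^{-1}J(\xi)$ is projective, so $J(\xi)$ has a $\nabla$-flag. Thus $J(\xi)$ has the defining properties of $T(\xi)$.

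Let $T$ be any module with these properties. The group
$$\operatorname{Ext}^1(\Delta(\zeta),\nabla(\kappa))\cong\operatorname{Ext}^1(\Delta(\kappa),\mathbb D^{-1}\Delta(\zeta))$$
always vanishes, since otherwise (2) would give both $\zeta\prec\kappa$ and $\kappa\prec\zeta$. So the inclusion $\Delta(\xi)\hookrightarrow T$ extends to a map $J(\xi)\to T$. This map is injective on the socle, hence injective, and it splits because $J(\xi)$ is injective. As $T$ is indecomposable, it is an isomorphism. ∎

## References

[B] J. Bernstein, *Trace in categories*, in: Operator algebras, unitary representations, enveloping algebras, and invariant theory, Progr. Math. 92, Birkhäuser, 1990, 417–423.

[BS] J. Brundan and C. Stroppel, *Semi-infinite highest weight categories*, arXiv:1808.08022.

[BT] G. Bellamy and U. Thiel, *Highest weight theory for finite-dimensional graded algebras with triangular decomposition*, Adv. Math. 330 (2018), 361–419.

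[FP] E. Friedlander and B. Parshall, *Modular representation theory of Lie algebras*, Amer. J. Math. 110 (1988), 1055–1093.

[J1] J. C. Jantzen, *Representations of Lie algebras in prime characteristic*, in: Representation Theories and Algebraic Geometry, NATO ASI Ser. C 514, Kluwer, 1998, 185–235.

[J2] J. C. Jantzen, *Modular representations of reductive Lie algebras*, J. Pure Appl. Algebra 152 (2000), 133–185.

[J3] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[K] B. Kostant, *On the tensor product of a finite and an infinite dimensional representation*, J. Funct. Anal. 20 (1975), 257–285.

[L] Y. Li, *Tilting modules for the nonrestricted representations of modular Lie algebras*, J. East China Norm. Univ. Natur. Sci. Ed. (2021), 17–22.

[RW] S. Riche and G. Williamson, *Tilting modules and the $p$-canonical basis*, Astérisque 397 (2018).

[W] M. Westaway, *Tilting modules and highest weight theory for reduced enveloping algebras*, arXiv:2308.12768.
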